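\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\s}{{\rm S}}
\renewcommand{\r}{{\rm R}}
\newcommand{\z}{{\rm Z}}
\newcommand{\HD}{H_{\rm D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tr}{{\rm tr}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Ultrastrongly coupled open systems\\ beyond fine grained time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $d$-level system coupled with large strength $\lambda$ to a bosonic reservoir. For factorized initial states, Marcantoni and Merkli found the limit of the reduced dynamics at times of order $1/\lambda$ and at times of order one. We prove that the full propagator is approximated by an exactly solvable one in operator norm, at the optimal rate $\lambda^{-1/2}$. This covers all initial states, correlated or not. For a stationary Gaussian reservoir we then give one formula for the reduced dynamics which is valid for all $t\ll\lambda^2$. If the system coupling operator is invertible, the error is $O(1/\lambda+t/\lambda^2)$ and the order $1/\lambda$ is optimal. If it has a kernel which is not invariant under the system Hamiltonian, then the Zeno dynamics fails on a third time scale $t\sim\lambda$. There it is replaced by an explicit Markovian semigroup.
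\end{abstract}

\section{Introduction}

The reduced dynamics of a small quantum system $\s$ in contact with a reservoir $\r$ is seldom exactly solvable, and much of what is known about it comes from limits of the coupling constant $\lambda$. The classical example is the van Hove limit, $\lambda\to0$ at fixed $\lambda^2t$, in which the system follows a semigroup of Gorini--Kossakowski--Sudarshan--Lindblad (GKSL) type \cite{Da}. This paper is about the opposite extreme, $\lambda\to\infty$, for a $d$-level system and a Bose field with Hamiltonian
\begin{equation}\label{H}
H=H_\s+H_\r+\lambda G\otimes\varphi(g).
\end{equation}

One approach to strong coupling treats the part of $H_\s$ which does not commute with $G$ as a perturbation. Rigorous results of this kind, such as \cite{KMS}, keep $\lambda$ fixed and require the perturbation to be small. Trushechkin \cite{Tru} derives master equations for ultrastrong coupling from second order perturbation theory, without control of the higher orders. For a qubit at zero temperature, norm resolvent limits as $\lambda\to\infty$ are proved in \cite{HMS,DM}. They describe the bottom of the spectrum, while a factorized state has an energy of order $\lambda^2$ above it.

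The closest earlier work is that of Marcantoni and Merkli, who treat factorized initial states. In the {\it Zeno limit}, $\lambda\to\infty$ at fixed $t>0$, they show that the system undergoes a nonselective measurement of $G$, followed by a unitary dynamics inside the eigenspaces of $G$ \cite{MM1}. In \cite{MM2} they resolve the measurement on the {\it fine grained} time scale $\tau=\lambda t$. In \cite{MM3} they extend both limits to continuous systems, treat the intermediate scales $t\propto\lambda^{-\alpha}$, $0<\alpha<1$, and give error bounds for bounded $\lambda t$. None of these results covers times which grow with $\lambda$. We improve on the results for $d$-level systems in two ways.

First, we remove the assumptions on the initial state. Theorem \ref{thm:norm} shows that transitions between the eigenspaces of $G$ are suppressed {\it in operator norm}, at the optimal rate $\lambda^{-1/2}$. The usual bounds for strong coupling limits \cite{BFGY} need a spectral gap of the dominant term. There is none here, as the spectrum of $\varphi(g)$ is the real line. Its role is taken over by the noncommutativity of the field at different times.

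Second, for stationary Gaussian reservoirs we extend the fine grained description from $t\sim1/\lambda$ to all $t\ll\lambda^2$ (Theorem \ref{thm:long}). This reveals a third time scale. At $t\sim\lambda$ the kernel of $G$ decays according to a GKSL semigroup, whose rates are given by the integral of the decoherence function of \cite{MM2}.

\medskip
{\it Structure of the paper.} Section \ref{sec:model} contains the model and the known limits. Section \ref{sec:norm} is devoted to the operator norm estimate and Section \ref{sec:long} to long times.

\section{The Zeno and fine grained limits for spin-boson systems}\label{sec:model}

In \eqref{H}, $H_\s$ and $G$ are hermitian $d\times d$ matrices. We write
$$
G=\sum_{l=0}^\nu\gamma_lP_l,\qquad H_\z=\sum_{l=0}^\nu P_lH_\s P_l,\qquad V=H_\s-H_\z,
$$
with distinct $\gamma_l$. {\it The index $l=0$ is reserved for $\gamma_0=0$}, and $P_0=0$ if $G$ is invertible.

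The reservoir is a Bose field with dispersion relation $\omega(k)\ge0$. Its Weyl operators $W(f)=e^{i\varphi(f)}$ satisfy
$$
W(f)W(f')=e^{-\frac i2{\rm Im}\langle f,f'\rangle}W(f+f'),\qquad e^{itH_\r}W(f)e^{-itH_\r}=W(e^{i\omega t}f),
$$
where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb R^3,d^3k)$. We fix a stationary Gaussian state
$$
\omega_\r(W(f))=\langle\Omega,W(f)\Omega\rangle=e^{-\frac14\|f\|_\cC^2},\qquad \|f\|_\cC^2=\int\cC(k)|f(k)|^2d^3k,\qquad \cC\ge1,
$$
and work in its Fock or Araki--Woods representation $\mathcal H_\r$, with $H_\r\Omega=0$. This is a Fock space with vacuum $\Omega$, in which $W(f)$ is the Fock--Weyl operator of a vector of norm $\|f\|_\cC$. Thermal states have $\cC=\coth(\beta\omega/2)$. We always assume $\|g\|_\cC<\infty$ and set $X=\varphi(g)$, $\xi(t)=\varphi(e^{i\omega t}g)$. The following conditions are used where stated.
\begin{itemize}
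\item[(A1)] The spectral measure, that is, the image of $|g(k)|^2d^3k$ under $\omega$, is nonzero and absolutely continuous.
\item[(A2)] $\|\omega^{3/2}g\|<\infty$ and $\|\omega g\|_\cC<\infty$.
\item[(A3)] $|\omega_\r(\xi(t)X)|\le C(1+|t|)^{-p}$ for some $0<p\le1$.
\end{itemize}
All three hold for the spectral densities $\omega^\alpha e^{-\omega}$, $\alpha>0$, at any temperature $\ge0$, with $p=\min(\alpha,1)$.

Let $\rho_\s(t)$ be the reduced density matrix at time $t$. The decoherence function and the fine grained dynamics of \cite{MM2} are
$$
D(s)=e^{-\frac14s^2\|g\|_\cC^2},\qquad \Lambda(\tau)\rho=\sum_{l,r}D\big(\tau(\gamma_l-\gamma_r)\big)P_l\rho P_r .
$$
For the present setting the known results read as follows. We do not use them in the proofs.

\begin{thm}[Marcantoni--Merkli \cite{MM1,MM2}]\label{thm:MM}
For the initial state $\rho_\s\otimes\omega_\r$, under the regularity and effective coupling conditions of these papers, and for fixed $\tau\ge0$ and $t>0$,
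$$
\lim_{\lambda\to\infty}\rho_\s(\tau/\lambda)=\Lambda(\tau)\rho_\s,\qquad
\lim_{\lambda\to\infty}\rho_\s(t)=e^{-itH_\z}\Big(\sum_lP_l\rho_\s P_l\Big)e^{itH_\z}.
$$
\end{thm}

{\bf Conventions.} We take $\lambda\ge2$. The letters $\kappa,\kappa'$ denote numbers of the form $\lambda\gamma$ with $\gamma\ne0$ fixed. Positive constants $c,C$ do not depend on $\lambda$, on time or on the initial state. We put $m(t)=\min(|t|,1)$.

\subsection{The solvable part of the dynamics}

Removing $V$ from $H$ leaves the dephasing Hamiltonian
$$
\HD=H-V=H_\z+\sum_lP_l\otimes H_l,\qquad H_l=H_\r+\lambda\gamma_lX .
$$
Define
$$
f_t=\int_0^te^{i\omega s}g\,ds,\quad K(t)=\int|g|^2\sin(\omega t)\,d^3k,\quad F(t)=\int_0^tK(s)ds,\quad \Phi(t)=\frac12\int_0^tF(s)ds .
$$
Then ${\rm Im}\langle e^{i\omega s}g,e^{i\omega t}g\rangle=K(t-s)$. The standard solution of the forced field (compare \cite{MM1}, Lemma 1) is
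\begin{equation}\label{polaron}
e^{-it(H_\r+\kappa X)}=e^{i\kappa^2\Phi(t)}e^{-itH_\r}W(-\kappa f_t)=e^{i\kappa^2\Phi(t)}W(\kappa f_{-t})e^{-itH_\r}.
\end{equation}

\begin{lem}\label{lem:basic}
Assume (A1). Then
\begin{gather}
\|f_t-f_s\|_\cC\ge c\,m(t-s),\qquad F(t)\ge c\,m(t)^2,\label{lower}\\
\sup_y\int_0^{\lambda^2}e^{-\frac14\|\kappa f_{\pm s}+y\|_\cC^2}\,ds\le\frac C\lambda.\label{oneint}
\end{gather}
If (A2) holds as well, then $|K(t)|\le Cm(t)$ and, for fixed $\theta\in\mathbb R$,
\begin{equation}\label{Dapprox}
\Big|e^{i\theta\lambda^2\Phi(t)}e^{-\frac14\kappa^2\|f_t\|_\cC^2}-D(\kappa t)\Big|\le C\lambda^2m(t)^3e^{-c\lambda^2m(t)^2}\le\frac C\lambda .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu\neq0$ be the restriction of the spectral measure to a compact interval in $(0,\infty)$. Both $\|f_t\|^2$ and $F(t)$ are at least $c\int(1-\cos\omega t)\,d\mu(\omega)$. This integral is positive for $t\ne0$, of order $t^2$ for small $t$, and tends to $\mu(\mathbb R)$ by the Riemann--Lebesgue lemma. Since $\|f_t-f_s\|_\cC=\|f_{t-s}\|_\cC$, we get \eqref{lower}.

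If $s_*$ minimizes $\|\kappa f_{\pm s}+y\|_\cC$ on $[0,\lambda^2]$, then $\|\kappa f_{\pm s}+y\|_\cC\ge\frac12|\kappa|\,\|f_{\pm s}-f_{\pm s_*}\|_\cC$. So \eqref{oneint} follows from \eqref{lower}.

Under (A2), $K'$ is bounded, $\Phi(t)=O(t^3)$ and $\|f_t\|_\cC^2=t^2\|g\|_\cC^2+O(t^4)$. Together with \eqref{lower} this gives \eqref{Dapprox}.
\end{proof}

\section{Decoupling of the Zeno subspaces in operator norm}\label{sec:norm}

\begin{thm}\label{thm:norm}
\begin{itemize}
\item[(a)] If $\omega g\ne0$, then $\|e^{-itH}-e^{-it\HD}\|\to0$ as $\lambda\to\infty$, uniformly for $t$ in bounded intervals.
\item[(b)] If in addition $\omega^{3/2}g\in L^2$, then for all $t\ge0$,
$$
\|e^{-itH}-e^{-it\HD}\|\le C\,\frac{t^{1/4}+t}{\sqrt\lambda}.
$$
The constant does not depend on $\cC$. In particular it does not depend on the temperature.
\item[(c)] If (A1) and (A2) hold and $[H_\s,G]\ne0$, then $\liminf_{\lambda\to\infty}\sqrt\lambda\,\|e^{-itH}-e^{-it\HD}\|>0$ for every $t>0$.
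\end{itemize}
\end{thm}

By (b), the solvable dynamics $e^{-it\HD}$ is accurate for $t\ll\sqrt\lambda$ in {\it every} initial state, even one that depends on $\lambda$. For a fixed initial state, the two limits of Theorem \ref{thm:MM} merge into one uniform statement.

\begin{cor}\label{cor:corr}
Assume (A1). Let the initial state be an arbitrary density matrix $\rho_{\s\r}$ on $\mathbb C^d\otimes\mathcal H_\r$, and set $\varrho(\tau)=\tr_\r(e^{-i\tau G\otimes X}\rho_{\s\r}e^{i\tau G\otimes X})$. Let $t_\lambda$ be constant or, if (A2) holds, let $t_\lambda=o(\sqrt\lambda)$. Then
$$
\lim_{\lambda\to\infty}\ \sup_{0\le t\le t_\lambda}\big\|\rho_\s(t)-e^{-itH_\z}\varrho(\lambda t)e^{itH_\z}\big\|_1=0 .
$$
\end{cor}

{\bf Remarks.} (i) The condition in (a) is necessary. If $g\neq0$ and $\omega g=0$, then $X$ commutes with $H_\r$ and has $0$ in its spectrum. The norm in (a) is then at least $\|e^{-itH_\s}-e^{-itH_\z}\|$ for all $\lambda$.

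(ii) The proofs of (a) and (b) use only the Weyl relations and the strong continuity of $s\mapsto W(\kappa f_s)$. They therefore apply in any representation with this continuity, including those of nonstationary states, if the dynamics is defined by its Dyson series.

\subsection{Averages of Weyl operators}

For an interval $I$ and a measurable function $a$ with $|a|\le1$, let
$$
T_I=\int_Ia(s)W(\kappa f_s)\,ds .
$$

\begin{prop}\label{prop:weyl}
Let $\omega g\neq0$ and fix $t_*>0$. The following hold uniformly in $|I|\le t_*$, in $|a|,|a'|\le1$ and in $\sigma\in\mathbb R$.
\begin{itemize}
\item[(a)] $\|T_I\|\to0$ as $\lambda\to\infty$.
\item[(b)] If $\omega^{3/2}g\in L^2$, then $\|T_I\|\le C|I|^{1/4}\lambda^{-1/2}$.
\item[(c)] If $\omega^{3/2}g\in L^2$, then
$$
\Big\|\iint_{s,s'\in I,\ s'<s}a(s)a'(s')W(\kappa f_s)W(\kappa'f_{s'-\sigma})\,ds'ds\Big\|\le C|I|^{1/2}\,\frac{\log\lambda}{\lambda}.
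$$
\end{itemize}
\end{prop}

Weyl transforms of measures on curves and surfaces in a finite dimensional phase space are studied in \cite{MV,LS}. Our curve $f_s$ lies in an infinite dimensional space, and we use only commutation relations. The next lemma is a continuous analogue of the Lov\'asz number bound for sums of Pauli operators \cite{HO,GHG}. Applying it to products of two averages is the bilinear idea of Fefferman and Zygmund from Fourier restriction theory (see \cite{St}, Chapter IX).

\begin{lem}\label{lem:bessel}
Let $z\mapsto W(y_z)$ be strongly continuous on a rectangle $R\subset\mathbb R^2$. Let $E$ be the operator on $L^2(R)$ with kernel $E(z,w)=e^{i{\rm Im}\langle y_z,y_w\rangle}$. Then for $b\in L^2(R)$,
$$
\Big\|\int_Rb(z)W(y_z)\,dz\Big\|^2\le\|E\|\,\|b\|_2^2 .
$$
\end{lem}

\begin{proof}
The Weyl relations give $W(y_z)^*W(y_w)=E(z,w)W(y_w)W(y_z)^*$. For a vector $\psi$ put $\chi(z)=\overline{b(z)}\,W(y_z)^*\psi$. Then
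$$
\Big\|\int_Rb(z)W(y_z)\psi\,dz\Big\|^2=\iint E(z,w)\langle\chi(w),\chi(z)\rangle\,dz\,dw\le\|E\|\int\|\chi(z)\|^2dz=\|E\|\,\|b\|_2^2\|\psi\|^2 .\qedhere
$$
\end{proof}

We also use the Cotlar--Stein lemma (\cite{St}, Chapter VII). It states that if $\|T_i^*T_j\|$ and $\|T_iT_j^*\|$ are at most $\epsilon_{ij}^2$, with $\epsilon_{ij}=\epsilon_{ji}\ge0$, then $\|\sum_iT_i\|\le\max_i\sum_j\epsilon_{ij}$.

\medskip
\noindent{\it Proof of Proposition \ref{prop:weyl}.}
{\it Step 1: products of two averages.} Let $I,J$ be intervals. Both $T_I^*T_J$ and $T_IT_J^*$ are integrals of $W(\pm\kappa(f_{s'}-f_s))$ over $z=(s,s')\in I\times J$, with coefficients of modulus at most one. By Lemma \ref{lem:bessel},
\begin{equation}\label{TT}
\|T_I^*T_J\|^2,\ \|T_IT_J^*\|^2\le|I|\,|J|\,\|E\|,
\end{equation}
where $E$ acts on $L^2(I\times J)$ with kernel $e^{i\kappa^2\Sigma(z,w)}$. For $w=(u,u')$ we have
$$
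\Sigma(z,w)=\int_s^{s'}\!\!\int_u^{u'}K(y-x)\,dy\,dx,\qquad
\partial_z\partial_w\Sigma=\begin{pmatrix}K(u-s)&-K(u'-s)\\-K(u-s')&K(u'-s')\end{pmatrix}.
$$
Note that $E$ does not depend on $a$, nor on a common translation of $I$ and $J$. Suppose that for some $k_0>0$,
\begin{equation}\label{sep}
|K|\ge2k_0\ \text{ on }J-I,\qquad |K|\le k_0\ \text{ on }(I-I)\cup(J-J).
\end{equation}
Then the off-diagonal entries of $\partial_z\partial_w\Sigma$ have fixed signs and dominate the diagonal ones. Integrating along the segment from $w$ to $\tilde w$ gives
\begin{equation}\label{grad}
\big|\nabla_z\big(\Sigma(z,\tilde w)-\Sigma(z,w)\big)\big|\ge k_0|\tilde w-w| .
\end{equation}

{\it Step 2: proof of (a).} Assume \eqref{sep}. The kernel of $E^*E$ is $\int_{I\times J}e^{i\kappa^2(\Sigma(z,\tilde w)-\Sigma(z,w))}dz$. For $w\ne\tilde w$ the phase is $C^1$ and has no critical point, so it maps Lebesgue measure to an absolutely continuous measure. By the Riemann--Lebesgue lemma and dominated convergence, $E^*E\to0$ in Hilbert--Schmidt norm.

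Since $\omega g\ne0$, we have $F(t)=\int|g|^2\frac{1-\cos\omega t}{\omega}d^3k>0$ for small $t>0$. So the open set $\{t>0:K(t)\ne0\}$ accumulates at $0$. Given $n$, we can successively choose $1>x_1>\dots>x_n>0$ in this set such that $K(x_i-x_j)\ne0$ for $i\ne j$. For small $\ell\le 1$ and any interval $J$ of length $\ell$, every pair $J+x_i$, $J+x_j$ with $i\ne j$ satisfies \eqref{sep}. By \eqref{TT} and the Cotlar--Stein lemma,
$$
\Big\|\sum_{i=1}^nT_{J+x_i}\Big\|\le\ell+o(1),
$$
uniformly in $a$ and in the position of $J$. Extend $a$ by zero outside $I$, and let $J$ run through a tiling of $[\inf I-1,\sup I]$. Then $nT_I=\sum_J\sum_iT_{J+x_i}$, so $\|T_I\|\le(t_*+2)/n+o(1)$. As $n$ is arbitrary, (a) follows.

{\it Step 3: a quantitative bound.} Let $\omega^{3/2}g\in L^2$. Then $K\in C^3$ with bounded derivatives, $K'(0)>0$ and $|K(t)|\le K'(0)|t|$. Choose $L_0\le1$ such that $K(t)\ge K'(0)t/2$ on $[0,2L_0]$, and put $\eta=10^{-4}$. We claim that if $I,J$ lie in an interval of length $L\le L_0$ and have distance at least $\eta L$, then
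\begin{equation}\label{bilin}
\|T_I^*T_J\|,\ \|T_IT_J^*\|\le\frac C\lambda\sqrt{\frac{|I|\,|J|}{L}} .
\end{equation}
After splitting $I$ and $J$ into a bounded number of pieces, we may assume $|I|,|J|\le\eta L/100$. Enlarge both intervals by $\eta L/100$ on each side. The enlarged intervals satisfy \eqref{sep} with $k_0=\eta LK'(0)/10$.

Rescale all four variables by $L$. Then $\|E\|=L^2\|\tilde E\|$, where $\tilde E$ has kernel $e^{i\kappa^2L^3\tilde\Sigma}$ and $\tilde\Sigma$ is built from $\tilde K(x)=K(Lx)/L$. The $C^3$ norm of $\tilde K$ on $[-2,2]$ is bounded uniformly in $L$.

We now follow H\"ormander's argument \cite{Ho}. Let $\chi\ge0$ be a smooth function of $z$ which equals one on the rescaled rectangle and is supported in the enlarged one. Then $\tilde E^*\tilde E$ is dominated by the operator with kernel
$$
\int\chi(z)\,e^{i\kappa^2L^3(\tilde\Sigma(z,\tilde w)-\tilde\Sigma(z,w))}dz .
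$$
The function $(\tilde\Sigma(z,\tilde w)-\tilde\Sigma(z,w))/|\tilde w-w|$ has bounded $z$-derivatives of orders $1$ to $4$, and its gradient is bounded below by \eqref{grad}. Three integrations by parts bound the kernel by $C(1+\kappa^2L^3|\tilde w-w|)^{-3}$. Schur's test gives $\|\tilde E\|\le C(\kappa^2L^3)^{-1}$. Hence $\|E\|\le C/(\kappa^2L)$, and \eqref{bilin} follows from \eqref{TT}.

{\it Step 4: proof of (b).} Let $N(L)$ be the supremum of $\|T_I\|$ over all $a$ and all $|I|\le L$. Remove from an interval of length $L\le L_0$ its middle part of length $\eta L$. Apply \eqref{bilin} and the Cotlar--Stein lemma to the two remaining pieces. This gives
$$
N(L)\le N(L/2)+N(\eta L)+CL^{1/4}\lambda^{-1/2}.
$$
The number $N_*=\sup_{L\le L_0}L^{-1/4}N(L)$ is finite because $N(L)\le L$. It satisfies $N_*\le(2^{-1/4}+\eta^{1/4})N_*+C\lambda^{-1/2}$, and $2^{-1/4}+\eta^{1/4}<0.95$. This proves (b) for $|I|\le L_0$. Longer intervals are subdivided.

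{\it Step 5: proof of (c).} By subdivision and (b) we may assume $L=|I|\le L_0$. Let $I_1,\dots,I_n$ be consecutively ordered, disjoint intervals of length $\ell$ in a translate of $I$, and put $T_j=T_{I_j}$. For $|j-k|\le1$, (b) gives $\|T_jT_k^*\|\le C\ell^{1/2}/\lambda$. For $|j-k|\ge2$, \eqref{bilin} applied in the convex hull of $I_j\cup I_k$ gives $\|T_jT_k^*\|\le C\ell^{1/2}|j-k|^{-1/2}/\lambda$. The operator $\sum_jT_j^*T_j$ has the same norm as the operator matrix $(T_jT_k^*)_{j,k}$, so
$$
\Big\|\sum_jT_j^*T_j\Big\|\le\max_j\sum_k\|T_jT_k^*\|\le\frac{C(n\ell)^{1/2}}\lambda\le\frac{CL^{1/2}}\lambda .
$$
The same bound holds for $\sum_jT_jT_j^*$.

Decompose the triangle $s'<s$ dyadically. Generation $q$ consists of $2^{q-1}$ squares of side $2^{-q}L$, whose projections on each axis are disjoint. Its contribution has the form $\sum_jT_jT_j'$, and
$$
\Big\|\sum_jT_jT_j'\Big\|\le\Big\|\sum_jT_jT_j^*\Big\|^{1/2}\Big\|\sum_jT_j'^*T_j'\Big\|^{1/2}\le\frac{CL^{1/2}}\lambda .
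$$
After $\lceil\log_2\lambda\rceil$ generations, the remaining area is at most $L^2/\lambda$. This proves (c). \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:norm} and Corollary \ref{cor:corr}}

Let $U(t,s)=e^{it\HD}e^{-i(t-s)H}e^{-is\HD}$ and $U(t)=U(t,0)$. This propagator is generated by $V(t)=e^{it\HD}Ve^{-it\HD}$. By \eqref{polaron}, in a joint eigenbasis of $G$ and $H_\z$ every nonzero matrix element of $V(s)$ has the form
\begin{equation}\label{Vs}
v\,e^{i\theta(s)}W(\kappa f_s),\qquad\kappa=\lambda(\gamma_l-\gamma_r),\quad l\ne r .
\end{equation}
Here $v$ is a matrix element of $V$, and $\theta$ is real and continuous with $\theta(0)=0$.

Let $S_1(t,u)=-i\int_u^tV(s)ds$ and $S_2(t,u)=-\int_u^t\int_u^sV(s)V(s')\,ds'ds$. As in \cite{BFGY}, we move the integration onto the oscillating factors. Iterating Duhamel's formula and changing the order of integration gives, for $n=1,2$,
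$$
U(t,s)=1+\sum_{j=1}^nS_j(t,s)-i\int_s^tS_n(t,u)V(u)U(u,s)\,du .
$$
For $n=1$, Proposition \ref{prop:weyl}(a) yields part (a) of the theorem. If $\omega^{3/2}g\in L^2$, then for $0\le t-s\le t_*$ we obtain
\begin{equation}\label{Ubounds}
\|U(t,s)-1\|\le C\frac{(t-s)^{1/4}}{\sqrt\lambda},\qquad
\|U(t,s)-1-S_1(t,s)\|\le C(t-s)^{1/2}\frac{\log\lambda}\lambda .
\end{equation}
Part (b) follows by writing $U(t)$ as a product over time intervals of length at most one.

For (c), by \eqref{Ubounds} it suffices to show that $\|\int_0^te^{i\theta(s)}W(\kappa f_s)ds\|\ge c_t\lambda^{-1/2}$ for large $\lambda$, with $c_t>0$. We first show that this norm does not depend on $\theta$. Conjugation by $W(y)$ multiplies $W(\kappa f_s)$ by $e^{-i\kappa{\rm Im}\langle y,f_s\rangle}$. So it is enough to see that the functions $s\mapsto{\rm Im}\langle y,f_s\rangle$, $\|y\|_\cC<\infty$, are dense among the real continuous functions on $[0,t]$ which vanish at $0$. If a real measure $\mu'$ on $(0,t]$ annihilates them, then $\int f_s\,d\mu'(s)=0$. By (A1), the entire function $z\mapsto\int(e^{izs}-1)d\mu'(s)$ then vanishes on a set of positive measure in $\mathbb R$. Hence $\mu'=0$, and density follows from the Hahn--Banach theorem.

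We may thus take $\theta=-\kappa^2\Phi$ and apply the operator to $\Omega$. By \eqref{polaron} and \eqref{Dapprox},
$$
\Big\|\int_0^te^{is(H_\r+\kappa X)}\Omega\,ds\Big\|^2=\int_0^t\!\!\int_0^tD\big(\kappa(s-s')\big)\,ds\,ds'+O(\lambda^{-2})=\frac t{|\kappa|}\int_{\mathbb R}D(s)ds+O(\lambda^{-2}).
$$
This completes the proof of Theorem \ref{thm:norm}. \hfill$\qed$

\medskip
To prove Corollary \ref{cor:corr} we may replace $H$ by $\HD$. Then, by \eqref{polaron},
$$
e^{itH_\z}\rho_\s(t)e^{-itH_\z}=\tr_\r(Y\rho_{\s\r}Y^*),\qquad Y=\sum_lP_l\otimes e^{i\lambda^2\gamma_l^2\Phi(t)}W(-\lambda\gamma_lf_t).
$$
It suffices to consider sequences along which $\lambda\to\infty$ and $\lambda t\to\tau\in[0,\infty]$. If $\tau<\infty$, then $\lambda^2\Phi(t)\to0$ and $\|\lambda f_t-\tau g\|_\cC\to0$, so $Y\to e^{-i\tau G\otimes X}$ strongly. If $\tau=\infty$, then $\lambda\|f_t\|_\cC\to\infty$ by \eqref{lower}. Now $W(y)\to0$ weakly as $\|y\|_\cC\to\infty$, as one checks on coherent vectors. So the off-diagonal blocks of both $\tr_\r(Y\rho_{\s\r}Y^*)$ and $\varrho(\lambda t)$ tend to zero, while their diagonal blocks coincide. \hfill$\qed$

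\section{Long times for Gaussian reservoirs}\label{sec:long}

In this section the initial state is $\rho_\s\otimes\omega_\r$. Define
\begin{gather*}
\tau_*=\int_{\mathbb R}D(s)\,ds=\frac{2\sqrt\pi}{\|g\|_\cC},\qquad L_l=\sqrt{\frac{\tau_*}{|\gamma_l|}}\,P_lH_\s P_0\quad(l\ne0),\qquad\Gamma=\sum_{l\ne0}L_l^*L_l,\\
\mathcal L_\lambda\rho=-i[H_\z,\rho]+\frac1\lambda\Big(\sum_{l\ne0}L_l\rho L_l^*-\frac12\{\Gamma,\rho\}\Big).
\end{gather*}

\begin{thm}\label{thm:long}
Assume (A1) and (A2). The following bounds hold for all $t\ge0$ and all $\rho_\s$.
\begin{itemize}
\item[(a)] If $[H_\s,P_0]=0$, in particular if $G$ is invertible, then
$$
\big\|\rho_\s(t)-e^{-itH_\z}\big(\Lambda(\lambda t)\rho_\s\big)e^{itH_\z}\big\|_1\le C\Big(\frac1\lambda+\frac t{\lambda^2}\Big).
$$
Unless $[H_\s,G]=0$, the term $1/\lambda$ cannot be replaced by $o(1/\lambda)$.
\item[(b)] For arbitrary $H_\s$ and $G$, if (A3) holds, then
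$$
\big\|\rho_\s(t)-e^{t\mathcal L_\lambda}\Lambda(\lambda t)\rho_\s\big\|_1\le C\Big(\frac{\log\lambda}{\lambda^{p/6}}+\frac t{\lambda^2}\Big).
$$
\end{itemize}
\end{thm}

The formula in (b) describes three stages: decoherence at $t\sim1/\lambda$, Zeno dynamics at $t\sim1$, and decay of the kernel of $G$ at $t\sim\lambda$. The last stage is present exactly when $\Gamma\neq0$, that is, when $[H_\s,P_0]\ne0$. Its rates agree with the golden rule for a transition without activation energy, as in the F\"orster type theory of \cite{Tru}. We do not claim that the exponent $p/6$ is optimal, and the theorem says nothing about $t\gtrsim\lambda^2$.

Heuristically, the eigenvalue zero is special for the following reason. In a level $r\neq0$ the system displaces the field by $-\lambda\gamma_rF(t)$, and so it creates a gap of order $\lambda^2$ to all other levels. In the kernel of $G$ the field stays centered and keeps passing through zero, where the levels cross.

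\medskip
{\bf Example.} For a spin one with $G=S_z$ and $H_\s=\Delta S_x$ we have $H_\z=0$ and $\Gamma=\tau_*\Delta^2P_0$. By Theorem \ref{thm:MM} the populations are frozen at every fixed time. By Theorem \ref{thm:long}(b), for every $s\ge0$,
$$
\lim_{\lambda\to\infty}\tr\big(P_0\rho_\s(\lambda s)\big)=e^{-\tau_*\Delta^2s}\,\tr(P_0\rho_\s).
$$

\medskip
In the proofs we may assume that $\lambda$ is large, that $t\le\lambda^2$, and that $\rho_\s=|u\rangle\langle u|$. We write $\Psi_0=u\otimes\Omega$ and
$$
h_0=\lambda^{-1/3}.
$$
Partial traces are computed with the overlaps $d_{l,r}(h,h')=\langle e^{-ih'H_r}\Omega,e^{-ihH_l}\Omega\rangle$ and $d_l(h)=\langle\Omega,e^{-ihH_l}\Omega\rangle$. By \eqref{polaron},
\begin{equation}\label{dlr}
|d_{l,r}(h,h')|=e^{-\frac14\lambda^2\|\gamma_lf_{-h}-\gamma_rf_{-h'}\|_\cC^2},\qquad d_{l,l}(h,h')=d_l(h-h').
\end{equation}
Moreover, \eqref{Dapprox} compares $d_{l,r}(t,t)$ with $D(\lambda t(\gamma_l-\gamma_r))$ for $l\ne r$, and $d_l(h)$ with $D(\lambda\gamma_lh)$ for $l\neq0$.

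\subsection{The gap created by the displaced field}

The next lemma is an adiabatic correction of the usual kind, in which the gap is supplied by the mean value of the field. Put
$$
\zeta_0=\Omega,\qquad\zeta_1=X\Omega,\qquad\zeta_2=X^2\Omega,\qquad\zeta_3=\varphi(i\omega g)\Omega .
$$

\begin{lem}\label{lem:gap}
Let $r\ne0$ and $v\in{\rm Ran}P_r$. Suppose that either $y=0$ and $h_1=h_0$, or $y=\kappa f_s$ with $0\le s\le h_0$ and $h_1=1$. Then for $h\ge h_1$,
\begin{equation}\label{gapid}
e^{ihH}Ve^{-ih\HD}\big(v\otimes W(y)\Omega\big)=\partial_h\big(e^{ihH}\beta(h)\big)+e^{ihH}\sum_{k=0}^3Q_k(h)v\otimes e^{-ihH_r}W(y)e^{ihH_\r}\zeta_k .
\end{equation}
Here $\|\beta(h)\|\le C\lambda^{-2}m(h)^{-2}\|v\|$, and the $Q_k(h)$ are matrices, independent of $v$, with $\|Q_k(h)\|\le C\lambda^{-2}m(h)^{-4}$. Consequently, for $t\ge h_1$,
\begin{equation}\label{gapbound}
\big\|(U(t,h_1)-1)\,v\otimes W(y)\Omega\big\|\le C(\lambda^{-1}+t\lambda^{-2})\|v\| .
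\end{equation}
\end{lem}

\begin{proof}
Let $Z(h)=e^{-ihH_r}W(y)$. By \eqref{polaron} and the Weyl relations,
$$
XZ(h)=Z(h)\big(\xi(h)+x(h)\big),\qquad x(h)=-\lambda\gamma_rF(h)+{\rm Im}\langle y,e^{i\omega h}g\rangle .
$$
In the second case of the lemma, the last term and its derivative are $O(\lambda h_0)$. So in both cases Lemma \ref{lem:basic} gives, for $h\ge h_1$,
\begin{equation}\label{xbounds}
|x(h)|\ge c\lambda m(h)^2\ge c,\qquad|\dot x(h)|\le C\lambda m(h).
\end{equation}
Put $v(h)=e^{-ihH_\z}v$ and $B=\sum_{l\ne r}(\gamma_l-\gamma_r)^{-1}P_lV$, so that $(G-\gamma_r)Bv(h)=Vv(h)$. Define
$$
\beta(h)=-\frac i\lambda Bv(h)\otimes Z(h)\phi(h),\qquad\phi(h)=\Big(\frac1{x(h)}-\frac{\xi(h)}{x(h)^2}\Big)\Omega .
$$
By (A2), $W(y)\phi(h)$ and $Z(h)\phi(h)$ lie in the domains of $H_\r$ and $X$, and $\phi$ is differentiable. We use $H=H_\s+H_r+\lambda(G-\gamma_r)\otimes X$ and $(\xi+x)\phi=(1-\xi^2/x^2)\Omega$. Omitting the argument $h$ on the right side, we find
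$$
Vv(h)\otimes Z(h)\Omega-(\partial_h+iH)\beta(h)=Vv\otimes Z\frac{\xi^2}{x^2}\Omega-\frac1\lambda(H_\s B-BH_\z)v\otimes Z\phi+\frac i\lambda Bv\otimes Z\dot\phi ,
$$
where $\dot\phi=(-\dot x/x^2+2\dot x\xi/x^3-\dot\xi/x^2)\Omega$. The vectors $\Omega$, $\xi\Omega$, $\xi^2\Omega$, $\dot\xi\Omega$ equal $e^{ihH_\r}\zeta_k$ for $k=0,\dots,3$. By \eqref{xbounds} their coefficients are $O(\lambda^{-2}m(h)^{-4})$. This proves \eqref{gapid}.

The left side of \eqref{gapid} is $-i\partial_hU(h)^*(v\otimes W(y)\Omega)$. Integrating over $[h_1,t]$ and using $\lambda^{-2}h_0^{-3}=\lambda^{-1}$ gives \eqref{gapbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:long}(a)}

Let $S=S_1(\min(t,h_0),0)$. We claim that
\begin{equation}\label{firstorder}
U(t)\Psi_0=(1+S)\Psi_0+O(\lambda^{-1}+t\lambda^{-2}).
\end{equation}
For $t\le h_0$ this follows from \eqref{Ubounds}, because $h_0^{1/2}\log\lambda$ is bounded. For $t>h_0$ the same bound gives $U(t)\Psi_0=U(t,h_0)(1+S)\Psi_0+O(\lambda^{-1})$. We now remove $U(t,h_0)$ from both terms.

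As $P_0V=VP_0=0$, the component $P_0\Psi_0$ is invariant under $U(t,h_0)$. The other components of $\Psi_0$ are covered by \eqref{gapbound} with $y=0$. Next, $\|S\|\le C\lambda^{-1/2}$, so by \eqref{Ubounds} the factor $U(\min(t,1),h_0)$ changes $S\Psi_0$ by $O(\lambda^{-1})$. Finally, by \eqref{Vs}, $S\Psi_0$ is an integral over $s\le h_0$ of vectors $v\otimes W(\kappa f_s)\Omega$ with $v\in{\rm Ran}P_r$, $r\ne0$. For $t>1$ we apply \eqref{gapbound} with $h_1=1$ to these vectors. This proves \eqref{firstorder}.

Now take the reduced density matrix of $e^{-it\HD}(1+S)\Psi_0$. The term quadratic in $S$ is $O(1/\lambda)$. By \eqref{Vs} and \eqref{polaron}, the terms linear in $S$ are bounded by integrals of the form \eqref{oneint}, so they are $O(1/\lambda)$ too. The remaining term is
$$
\sum_{l,r}d_{l,r}(t,t)\,e^{-itH_\z}P_l\rho_\s P_re^{itH_\z},
$$
and \eqref{Dapprox} gives the stated bound.

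For optimality we use the exact identity $\partial_t\tr(P_l\rho_\s(t))=\tr(i[V,P_l]\rho_\s(t))$. With the bound just proved, it gives
$$
\lim_{\lambda\to\infty}\lambda\,\tr\big(P_l(\rho_\s(\tau/\lambda)-\rho_\s)\big)=\int_0^\tau\tr\big(i[V,P_l]\,\Lambda(\sigma)\rho_\s\big)\,d\sigma .
$$
If $V\ne0$, the right side is nonzero for suitable $l$, $\rho_\s$ and small $\tau$. The approximate dynamics, on the other hand, conserves the population of $P_l$. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:long}(b)}

By \eqref{Ubounds} on $[0,h_0]$ and \eqref{gapbound} afterwards,
\begin{equation}\label{bright}
\big\|(e^{-itH}-e^{-it\HD})(1-P_0)\Psi_0\big\|\le C(\lambda^{-1/2}+t\lambda^{-2}).
\end{equation}
The main task is to find the evolution of $P_0\Psi_0$.

\medskip
{\it Step 1: an approximate solution.} Put
$$
A=iH_\z+\frac\Gamma{2\lambda},\qquad\psi(s)=e^{-sA}P_0u,\qquad w(s)=V\psi(s).
$$
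Let $\mathcal K$ be the largest $H_\z$-invariant subspace of ${\rm Ran}P_0\cap\ker V$. It reduces $H_\z$ and $\Gamma$. On its orthogonal complement in ${\rm Ran}P_0$, the matrix $\int_0^1e^{isH_\z}\Gamma e^{-isH_\z}ds$ is strictly positive. Since $\partial_s\|e^{-sA}v\|^2=-\lambda^{-1}\langle e^{-sA}v,\Gamma e^{-sA}v\rangle$, we have $\|e^{-A}\|^2\le1-c/\lambda$ on this complement. Therefore
$$
\|w(s)\|+\|\dot w(s)\|+\|\Gamma\psi(s)\|\le Cq_s,\qquad q_s=e^{-cs/\lambda}.
$$
Define
$$
\tilde\Psi(t)=\psi(t)\otimes\Omega-i\int_0^te^{-ih\HD}\big(w(t-h)\otimes\Omega\big)\,dh .
$$
We set $w(s)=0$ for $s<0$. Duhamel's formula gives
\begin{equation}\label{duh}
e^{itH}\tilde\Psi(t)-P_0\Psi_0=\int_0^te^{isH}\big(\mathcal N(s)+\mathcal F(s)\big)\,ds ,
\end{equation}
with a near part and a far part,
\begin{align*}
\mathcal N(s)&=\int_0^{h_0}Ve^{-ih\HD}\big(w(s-h)\otimes\Omega\big)dh-\frac{\Gamma\psi(s)}{2\lambda}\otimes\Omega,\\
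\mathcal F(s)&=\int_{h_0}^\infty Ve^{-ih\HD}\big(w(s-h)\otimes\Omega\big)dh .
\end{align*}
To estimate them we use that, for $r\ne0$, $0\le k\le3$ and $b\in L^2([0,\lambda^2];\mathbb C^d)$,
\begin{equation}\label{gram}
\Big\|\int_0^{\lambda^2}b(h)\otimes e^{-ihH_r}e^{ihH_\r}\zeta_k\,dh\Big\|\le\frac C{\sqrt\lambda}\|b\|_2 .
\end{equation}
Indeed, $e^{-ihH_r}e^{ihH_\r}$ equals $W(\lambda\gamma_rf_{-h})$ up to a phase. As $\zeta_k$ has at most two particles, $|\langle\zeta_k,W(y)\zeta_k\rangle|\le C(1+\|y\|_\cC)^4e^{-\|y\|_\cC^2/4}$. By \eqref{lower}, the Gram kernel of the vectors in \eqref{gram} is at most $Ce^{-c\lambda^2m(h-h')^2}$. Schur's test gives \eqref{gram}.

\medskip
{\it Step 2: the far part.} With $s'=s-h$,
$$
\int_0^te^{isH}\mathcal F(s)\,ds=\int_0^{t-h_0}ds'\,e^{is'H}\int_{h_0}^{t-s'}dh\ e^{ihH}Ve^{-ih\HD}\big(w(s')\otimes\Omega\big)
$$
for $t\geq h_0$, and the left side vanishes for $t<h_0$. Insert \eqref{gapid} with $y=0$ and $v=P_rw(s')$. The total derivatives contribute at most $C\lambda^{-2}h_0^{-2}\int_0^\infty q_{s'}ds'\le C\lambda^{-1/3}$. In the other terms we return to the variables $s,h$ and apply \eqref{gram} at fixed $s$. They contribute at most
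$$
C\lambda^{-5/2}\int_{h_0}^t\Big(\int_{h_0}^s\frac{q_{s-h}^2}{m(h)^8}\,dh\Big)^{1/2}ds\le C\lambda^{-5/2}\int_0^t\big(h_0^{-7/2}q_s+\lambda^{1/2}\big)ds\le C(\lambda^{-1/3}+t\lambda^{-2}).
$$

{\it Step 3: three estimates on the near part.} Put $n(s)=e^{is\HD}\mathcal N(s)$, and let $Y_j$ be the integral of $n(s)$ over $[j,j+1]\cap[0,t]$. We claim that for some constant $\sigma_0\geq2$,
\begin{gather}
\|n(s)\|\le C\lambda^{-2/3}q_s,\label{n1}\\
\|Y_j\|\le C\lambda^{-1}(\log\lambda)\,q_j,\label{n2}\\
|\langle n(s),n(s')\rangle|\le C\lambda^{-2}|s-s'|^{-p}q_sq_{s'}\qquad(s,s'\ge1,\ \ \sigma_0\le|s-s'|\le\lambda).\label{n3}
\end{gather}
The bound \eqref{n1} is \eqref{gram} with $k=0$ and $b$ supported in $[0,h_0]$.

For \eqref{n2}, the term with $\Gamma$ is $O(q_s/\lambda)$. The other term of $n(s)$ is $\int_{s-h_0}^sV(s)e^{is'\HD}(w(s')\otimes\Omega)ds'$. The components of $e^{is'\HD}(w(s')\otimes\Omega)$ are vectors $W(\lambda\gamma_rf_{s'})\Omega$, $r\ne0$, times scalars of size $O(q_{s'})$. The strip $s-h_0<s'<s$ is the difference of the regions $s'<s$ and $s'+h_0<s$. So \eqref{n2} follows from \eqref{Vs} and Proposition \ref{prop:weyl}(c), applied on $[j-1,j+1]$ with $\sigma=0$ and $\sigma=h_0$.

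For \eqref{n3}, put $\sigma=s'-s$ and write
$$
\mathcal N(s)=\sum_{r\ne0}\int_0^{h_0}b_r(s,h)\otimes e^{-ihH_r}\Omega\,dh-\frac{\Gamma\psi(s)}{2\lambda}\otimes\Omega,\qquad b_r(s,h)=Ve^{-ihH_\z}P_rw(s-h).
$$
The projections $\Pi=P_0\otimes|\Omega\rangle\langle\Omega|$, $P_0-\Pi$ and $P_l$ ($l\ne0$) commute with $\HD$. We estimate their contributions to $\langle\mathcal N(s),e^{i\sigma\HD}\mathcal N(s')\rangle$ one by one.

\begin{itemize}
\item {\it The projection $\Pi$.} We have $b_r(s,h)=VP_rV\psi(s)+O(hq_s)$. By \eqref{Dapprox},
$$
\int_0^{h_0}d_r(h)\,dh=\frac{\tau_*}{2\lambda|\gamma_r|}+O(\lambda^{-2}),\qquad\int_0^{h_0}h|d_r(h)|\,dh=O(\lambda^{-2}).
$$
By the definition of $\Gamma$, the terms of order $1/\lambda$ in $\Pi\mathcal N(s)$ cancel. Hence $\|\Pi\mathcal N(s)\|\le C\lambda^{-2}q_s$, and the contribution is $O(\lambda^{-4}q_sq_{s'})$.

\item {\it The projections $P_l$, $l\ne0$.} For $h,h'\le h_0$, \eqref{polaron} gives
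$$
|\langle e^{-ihH_r}\Omega,e^{i\sigma H_l}e^{-ih'H_{r'}}\Omega\rangle|=e^{-\|y\|_\cC^2/4},\qquad\|y-\lambda\gamma_lf_\sigma\|_\cC\le C\lambda h_0 .
$$
By \eqref{lower} this is at most $e^{-c\lambda^2}$.

\item {\it The projection $P_0-\Pi$.} Let $y=\lambda\gamma_rf_{-h}$ and $y'=\lambda\gamma_{r'}e^{i\omega\sigma}f_{-h'}$. The relevant overlap is
$$
\big|\langle W(y)\Omega,(1-|\Omega\rangle\langle\Omega|)W(y')\Omega\rangle\big|=e^{-\frac14(\|y\|_\cC^2+\|y'\|_\cC^2)}|e^z-1|,\qquad z=\omega_\r\big(\varphi(y)\varphi(y')\big).
$$
By (A3), $|z|\le C\lambda^2hh'|\sigma|^{-p}$. If $\sigma_0$ is large enough, the overlap is therefore at most $C|\sigma|^{-p}\lambda^2hh'e^{-c\lambda^2(h^2+h'^2)}$. Its integral over $h,h'$ is $O(\lambda^{-2}|\sigma|^{-p})$.
\end{itemize}
Adding the three contributions proves \eqref{n3}.

\medskip
{\it Step 4: summation of the near part.} We have $e^{isH}\mathcal N(s)=U(s)^*n(s)$, and Theorem \ref{thm:norm}(b) gives $\|U(s)-U(s')\|\le C(1+|s-s'|)\lambda^{-1/2}$. Group the unit intervals into consecutive blocks of $M=\lceil\lambda^{1/3}\rceil$ intervals.

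On $[j,j+1]$, replace $U(s)^*$ by $U(j)^*$. By \eqref{n1} the error is at most $C\lambda^{-7/6}q_j$. Then replace $U(j)^*$ by $U(j_0)^*$, where $j_0$ is the start of the block containing $j$. By \eqref{n2} the error is at most $CM\lambda^{-3/2}(\log\lambda)q_j$. As $\sum_jq_j\le C\lambda$, these errors add up to $O(\lambda^{-1/6}\log\lambda)$.

It remains to estimate the sum of the $Y_j$ over each block. The term $Y_0$ is covered by \eqref{n2}. For the others we use \eqref{n2} when $|j-j'|\le\sigma_0+1$ and \eqref{n3} otherwise. This gives
$$
\Big\|\sum_{j\ge1\text{ in the block}}Y_j\Big\|^2\le C\lambda^{-2}q_{j_0}^2\Big(M\log^2\lambda+M\sum_{k=1}^Mk^{-p}\Big)\le C\lambda^{-2}q_{j_0}^2M^{2-p}\log^2\lambda .
$$
The sum of $q_{j_0}$ over all blocks is at most $C\lambda/M$. So the blocks contribute $O(M^{-p/2}\log\lambda)$ in total. Combining this with \eqref{bright}, \eqref{duh} and Step 2, we obtain
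\begin{equation}\label{wave}
\big\|e^{-itH}\Psi_0-\Psi'-\Psi''\big\|\le C\big(\lambda^{-p/6}\log\lambda+t\lambda^{-2}\big),
\end{equation}
where, with $\chi_l(h)=e^{-ihH_\z}P_lw(t-h)$,
$$
\Psi'=\sum_lP_le^{-tA}u\otimes e^{-itH_l}\Omega,\qquad\Psi''=-i\sum_{l\ne0}\int_0^t\chi_l(h)\otimes e^{-ihH_l}\Omega\,dh .
$$

{\it Step 5: the partial trace.} By \eqref{Dapprox},
\begin{equation}\label{tr1}
\tr_\r|\Psi'\rangle\langle\Psi'|=e^{-tA}\big(\Lambda(\lambda t)\rho_\s\big)e^{-tA^*}+O(1/\lambda).
\end{equation}
By \eqref{dlr} and \eqref{oneint}, the cross terms between $\Psi'$ and $\Psi''$ are $O(1/\lambda)$. The last term is
$$
\tr_\r|\Psi''\rangle\langle\Psi''|=\sum_{l,r\ne0}\int_0^t\!\!\int_0^td_{l,r}(h,h')\,|\chi_l(h)\rangle\langle\chi_r(h')|\,dh\,dh' .
$$
Let $l\ne r$. With the measure $\mu$ from the proof of Lemma \ref{lem:basic},
$$
\|\gamma_lf_{-h}-\gamma_rf_{-h'}\|_\cC^2\ge c\int\big|\gamma_le^{-i\omega h}-\gamma_re^{-i\omega h'}-(\gamma_l-\gamma_r)\big|^2d\mu(\omega).
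$$
By the Riemann--Lebesgue lemma, the integral is at least $\frac12(\gamma_l-\gamma_r)^2\mu(\mathbb R)$ as soon as $h$ and $h'$ both exceed some constant. In that region $d_{l,r}$ is exponentially small in $\lambda^2$. Elsewhere one variable is bounded, and we apply \eqref{oneint} to the other. So the terms $l\neq r$ are $O(1/\lambda)$.

Let $l=r$. We replace $\chi_l(h')$ by $\chi_l(h)$ and $d_l(h-h')$ by $D(\lambda\gamma_l(h-h'))$, and then extend the $h'$-integral to $\mathbb R$. Each of these steps costs $O(1/\lambda)$, by \eqref{Dapprox} and because $\|\dot\chi_l\|\le C$ and $\int_0^t\|\chi_l(h)\|dh\le C\lambda$. Hence
\begin{equation}\label{tr2}
\tr_\r|\Psi''\rangle\langle\Psi''|=\frac1\lambda\sum_{l\ne0}\int_0^te^{-i(t-s)H_\z}L_le^{-sA}\rho_\s e^{-sA^*}L_l^*e^{i(t-s)H_\z}\,ds+O(1/\lambda).
\end{equation}
The integrand depends on $\rho_\s$ only through $P_0\rho_\s P_0$, so we may replace $\rho_\s$ in it by $\Lambda(\lambda t)\rho_\s$.

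Finally, $A$ commutes with all $P_l$, it equals $iH_\z$ on the range of each $L_l$, and $L_lL_r=0$. The expansion of $e^{t\mathcal L_\lambda}$ in the jump term therefore stops after the first order. It follows that the leading terms of \eqref{tr1} and \eqref{tr2} add up to exactly $e^{t\mathcal L_\lambda}\Lambda(\lambda t)\rho_\s$. Together with \eqref{wave}, this proves Theorem \ref{thm:long}(b). \hfill$\qed$

\end{document}
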